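# A short proof of the finite model property for intuitionistic tense logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon recently proved that Ewald's intuitionistic tense logic, extended by any combination of reflexivity, symmetry and seriality, has the finite model property and is decidable. His proof uses proof search in a nested sequent calculus. We give a direct proof from the definition of a model. Given a countermodel, take its walks of bounded length, replace each world on a walk by a finite type, and order the resulting words by componentwise inclusion. These words form a finite countermodel of explicitly bounded size.

## 1. Introduction

**Previous results.** For $\mathcal C\subseteq\{\mathsf T,\mathsf B,\mathsf D\}$, let $\mathsf{IK_t}\mathcal C$ be the intuitionistic tense logic of the birelational frames whose modal relation has the properties in $\mathcal C$: reflexivity ($\mathsf T$), symmetry ($\mathsf B$) and seriality ($\mathsf D$). Ewald [3] gave a filtration argument for the finite model property, but Stirling found an error in it (see [11, p. 158]).

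For the language without past modalities, the finite model property is due to Simpson [11, Ch. 8], and for the base logic $\mathsf{IK}$ also to Grefe [7]. Liang and Lin [8] treated intuitionistic tense logic without disjunction. Recent work on $\mathsf{IK4}$ and $\mathsf{IS4}$ [4, 6, 10] concerns transitive frames and has no past modalities.

The finite model property and decidability of every $\mathsf{IK_t}\mathcal C$ form the main theorem of Lyon [9]. To our knowledge, his is the only previous proof. It uses:

- a nested sequent calculus and its soundness;
- a search algorithm with conjunctive and disjunctive branching;
- a loop check by tree homomorphisms, and a termination argument;
- extraction of proofs from successful searches;
- extraction of models from failed searches, with an order generated by chains of morphisms.

**What is new.** We prove the same theorem without any of these steps. The proof consists of one construction and three short lemmas, treats all $\mathcal C$ at once, and relies on no outside result. It gives an explicit size bound and extends directly to several modalities with inclusions between them (Section 4). We do not address Lyon's further results about his calculus, such as cut-free completeness.

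**The idea.** Filtration replaces each world by its *type*, the set of formulas from a fixed finite stock that it satisfies. The difficulty is to preserve the frame condition: a modal step from a world must be matched from every larger world.

A step to a world of type $\Gamma$ can be matched if the stock contains $\Diamond\bigwedge\Gamma$. But adding such formulas creates new types, which call for further formulas. We stop this regress by using a separate stock at each position of a walk of bounded length, so that each stock describes the types of the next position. This handles the steps that extend a walk. To handle the steps that go back along it, we keep the whole sequence of types. Going back is then deletion of the last entry, which preserves componentwise inclusion.

**Sources.** Unravelling to bounded depth and filtration are standard [1, Ch. 2], and bounding depth by modal depth is also central to [9, 11]. Our auxiliary formulas are a positive version of Fine's normal forms [5]. Lemma 1(a) is the path case of Simpson's lifting lemma [11, Ch. 8]. Lyon [9] also obtains seriality from loops at maximal depth. Worlds that record histories of theories appear in Christensen's completeness proof for first-order Fischer Servi logic [2].

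## 2. Definitions and statement

We use the semantics of [9], written uniformly in a *direction* $d\in\{+,-\}$. The opposite direction is $-d$.

Formulas are built from atoms and $\bot$ by $\wedge$, $\vee$, $\to$ and the modalities $\langle d\rangle$ and $[d]$. Here $\langle+\rangle,[+]$ are the future modalities $\Diamond,\Box$, and $\langle-\rangle,[-]$ are the past modalities $\blacklozenge,\blacksquare$. The *modal depth* $\operatorname{md}(\alpha)$ is the maximal nesting of modalities in $\alpha$. For a finite set $\Gamma$ of formulas, $\bigwedge\Gamma$ is its conjunction in a fixed order. The empty conjunction is $\bot\to\bot$.

A *model* $M=(W,\le,R,V)$ consists of a nonempty set $W$, a preorder $\le$, a binary relation $R$, and sets of atoms $V(w)$ such that $V(w)\subseteq V(w')$ whenever $w\le w'$. Put $R_+=R$ and $R_-=R^{-1}$. For both directions $d$ we require:

> **(F)** If $w\le w'$ and $w\,R_d\,v$, then $w'\,R_d\,v'$ for some $v'\ge v$.

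The cases $d=+$ and $d=-$ are the conditions (F1) and (F2) of [9].

An atom $p$ holds at $w$ iff $p\in V(w)$. The constant $\bot$ holds nowhere, and $\wedge$ and $\vee$ are evaluated pointwise. The other clauses are:

- $w\models\beta\to\gamma$ iff every $w'\ge w$ that satisfies $\beta$ also satisfies $\gamma$;
- $w\models\langle d\rangle\beta$ iff $v\models\beta$ for some $v$ with $w\,R_d\,v$;
- $w\models[d]\beta$ iff $v\models\beta$ whenever $w\le w'\,R_d\,v$.

Truth is *persistent*: if $w\models\alpha$ and $w\le w'$, then $w'\models\alpha$. This follows by induction on $\alpha$, using (F) for $\langle d\rangle$ and transitivity of $\le$ for $\to$ and $[d]$.

A *$\mathcal C$-model* is a model in which $R$ has the properties in $\mathcal C$. (Serial means that every world has an $R$-successor.) As in [9], $\mathsf{IK_t}\mathcal C$ is the set of formulas true at every world of every $\mathcal C$-model.

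**Theorem.** *Let $\mathcal C\subseteq\{\mathsf T,\mathsf B,\mathsf D\}$, and let $\varphi$ have $m$ subformulas and modal depth $n$. Put $b_0=m$ and $b_{j+1}=m+2^{b_j+1}$. If $\varphi$ fails in some $\mathcal C$-model, then it fails in a $\mathcal C$-model with at most $2^{(n+1)(b_n+1)}$ worlds. Hence $\mathsf{IK_t}\mathcal C$ has the finite model property and is decidable.*

## 3. The proof

Fix $\varphi$ and a $\mathcal C$-model $M=(W,\le,R,V)$ in which it fails.

### The construction

Let $\Sigma$ be the set of subformulas of $\varphi$. Define finite sets $\Sigma_n,\Sigma_{n-1},\dots,\Sigma_0$ by

$$
\Sigma_n=\Sigma,\qquad
\Sigma_k=\Sigma\cup\Bigl\{\langle d\rangle\textstyle\bigwedge\Gamma \;:\; d\in\{+,-\},\ \Gamma\subseteq\Sigma_{k+1}\Bigr\}\quad(k<n).
$$

For $w\in W$, put $t_k(w)=\{\alpha\in\Sigma_k: w\models\alpha\}$.

A *walk* is a sequence $w_0\,R_{d_1}\,w_1\,R_{d_2}\cdots R_{d_k}\,w_k$ in $M$, with the directions specified and $0\le k\le n$. It may start at any world. Its *profile* is the word

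$$
x=t_0(w_0)\;d_1\;t_1(w_1)\;d_2\cdots d_k\;t_k(w_k).
$$

We write $|x|=k$ for the length of $x$, and $\ell(x)$ for its last set. A world $w$ *realizes* $x$ if it is the last world of some walk with profile $x$. In that case $\ell(x)=t_{|x|}(w)$.

Let $X$ be the set of all profiles. It is finite and nonempty. We define a structure $N=(X,\sqsubseteq,S,U)$ as follows.

Let $U(x)$ be the set of atoms in $\ell(x)$. Put $x\sqsubseteq x'$ if $x$ and $x'$ have the same length and the same directions, and each set in $x$ is included in the corresponding set in $x'$.

For $x,y\in X$, put $x\,S_d\,y$ if one of the following holds, where juxtaposition denotes concatenation:

- **(extend)** $y=x\,e\,\Gamma$ for some set $\Gamma$ and some direction $e$ with $R_e\subseteq R_d$;
- **(retract)** $x=y\,e\,\Gamma$ for some set $\Gamma$ and some direction $e$ with $R_e\subseteq R_{-d}$;
- **(loop)** $x=y$, and either $|x|=n$ or $R_d$ is reflexive.

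The condition $R_e\subseteq R_d$ just says that $e=d$ or $R$ is symmetric. The clauses make $S_{-d}$ the converse of $S_d$. We put $S=S_+$.

### Verification

**Lemma 1.**

- **(a)** *If $w$ realizes $x$ and $w\le w'$, then $w'$ realizes some $x'\sqsupseteq x$.*
- **(b)** *If $w$ realizes $x$, $|x|<n$ and $w\,R_d\,v$, then $v$ realizes $y=x\,d\,t_{|x|+1}(v)$, and $x\,S_d\,y$.*
- **(c)** *If $x\,S_d\,y$ and $|x|<n$, then $u\,R_d\,v$ for some $u$ realizing $x$ and some $v$ realizing $y$.*

*Proof.* (a) Take a walk $w_0\,R_{d_1}\cdots R_{d_k}\,w_k=w$ with profile $x$, and put $w'_k=w'$. For $i=k,\dots,1$, apply (F) to $w_i\le w_i'$ and $w_i\,R_{-d_i}\,w_{i-1}$. This gives $w'_{i-1}\ge w_{i-1}$ with $w'_{i-1}\,R_{d_i}\,w'_i$. By persistence, the profile $x'$ of the new walk satisfies $x\sqsubseteq x'$.

(b) Append the step $w\,R_d\,v$ to a walk that has profile $x$ and ends in $w$.

(c) In case (extend), take the last step $u\,R_e\,v$ of a walk with profile $y$. In case (retract), take the last step $v\,R_e\,u$ of a walk with profile $x$. In both cases the condition on $e$ gives $u\,R_d\,v$. In case (loop), $R_d$ is reflexive because $|x|<n$, so let $u=v$ be any world realizing $x$. ∎

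**Lemma 2.** *$N$ is a $\mathcal C$-model.*

*Proof.* Clearly $\sqsubseteq$ is a partial order and $U$ is monotone. To check (F), let $x\sqsubseteq x'$ and $x\,S_d\,y$. We need $y'\sqsupseteq y$ with $x'\,S_d\,y'$.

*Case (extend):* $y=x\,e\,\Gamma$. Let $k=|x|$, so $k<n$. The last step of a walk with profile $y$ is $u\,R_e\,v$, where $t_k(u)=\ell(x)$ and $t_{k+1}(v)=\Gamma$. The formula $\langle e\rangle\bigwedge\Gamma$ belongs to $\Sigma_k$ and holds at $u$. Therefore

$$
\langle e\rangle\textstyle\bigwedge\Gamma\in\ell(x)\subseteq\ell(x').
$$

Let $u'$ realize $x'$. Then $u'$ satisfies this formula, so $u'\,R_e\,v'$ for some $v'$ with $\Gamma\subseteq t_{k+1}(v')$. Take $y'=x'\,e\,t_{k+1}(v')$, which is a profile by Lemma 1(b).

*Case (retract):* $x=y\,e\,\Gamma$. Then $x'=y'\,e\,\Gamma'$, where $y'$ is the profile obtained by dropping the last step of a walk with profile $x'$. We have $y\sqsubseteq y'$ and $x'\,S_d\,y'$.

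*Case (loop).* Since $|x'|=|x|$, take $y'=x'$.

It remains to check the conditions in $\mathcal C$. If $R$ is reflexive, then so is $S$, by (loop). If $R$ is symmetric, then $R_+=R_-$, so $S_+=S_-$ and $S$ is symmetric. If $R$ is serial, then each $x$ has an $S$-successor, by Lemma 1(b) when $|x|<n$ and by (loop) when $|x|=n$. ∎

**Lemma 3.** *If $w$ realizes $x$, $\alpha\in\Sigma$ and $|x|+\operatorname{md}(\alpha)\le n$, then*

$$
N,x\models\alpha\iff M,w\models\alpha.
$$

*Proof.* Since $\Sigma\subseteq\Sigma_k$ for all $k$, the definition of $\sqsubseteq$ gives:

> $(*)$ If $x\sqsubseteq x'$, then a formula of $\Sigma$ that holds at some world realizing $x$ holds at every world realizing $x'$.

We use induction on $\alpha$, for all $x$ and $w$ simultaneously. The cases of atoms, $\bot$, $\wedge$ and $\vee$ are immediate. A $\sqsubseteq$-step preserves length, and an $S_d$-step increases it by at most one. So the induction hypothesis (IH) applies wherever it is used below. In the two modal cases we have $|x|<n$, as Lemma 1(b) and (c) require.

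*Case $\alpha=\beta\to\gamma$.* Suppose that $w\models\alpha$, $x\sqsubseteq x'$ and $x'\models\beta$. Let $u$ realize $x'$. Then $u\models\alpha$ by $(*)$, and $u\models\beta$ by IH. So $u\models\gamma$, and $x'\models\gamma$ by IH.

Conversely, suppose that $x\models\alpha$, $w\le w'$ and $w'\models\beta$. By Lemma 1(a), $w'$ realizes some $x'\sqsupseteq x$. Then $x'\models\beta$ by IH. So $x'\models\gamma$, and $w'\models\gamma$ by IH.

*Case $\alpha=\langle d\rangle\beta$.* Suppose that $w\,R_d\,v$ and $v\models\beta$. By Lemma 1(b), $v$ realizes some $y$ with $x\,S_d\,y$. Then $y\models\beta$ by IH, so $x\models\alpha$.

Conversely, suppose that $x\,S_d\,y$ and $y\models\beta$. By Lemma 1(c), there are $u,v$ realizing $x,y$ with $u\,R_d\,v$. Then $v\models\beta$ by IH. So $u\models\alpha$, and $w\models\alpha$ by $(*)$ with $x'=x$.

*Case $\alpha=[d]\beta$.* Suppose that $w\models\alpha$ and $x\sqsubseteq x'\,S_d\,y$. By Lemma 1(c), there are $u,v$ realizing $x',y$ with $u\,R_d\,v$. Then $u\models\alpha$ by $(*)$. So $v\models\beta$, and $y\models\beta$ by IH.

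Conversely, suppose that $x\models\alpha$ and $w\le w'\,R_d\,v$. By Lemma 1(a) and (b), there are $x',y$ such that $x\sqsubseteq x'\,S_d\,y$ and $v$ realizes $y$. So $y\models\beta$, and $v\models\beta$ by IH. ∎

**Proof of the Theorem.** Choose $w$ with $M,w\not\models\varphi$. It realizes the profile $t_0(w)$ of length $0$. By Lemmas 2 and 3, $N$ is a $\mathcal C$-model in which $\varphi$ fails at $t_0(w)$.

By downward induction on $k$, we have $|\Sigma_k|\le b_{n-k}\le b_n$. A profile of length $k$ consists of $k+1$ sets and $k$ directions. Hence

$$
|X|\le\sum_{k=0}^{n}2^{(k+1)b_n+k}\le 2^{(n+1)(b_n+1)}.
$$

This bound is computable from $\varphi$. Up to isomorphism, there are only finitely many $\mathcal C$-models within the bound whose valuations use only the atoms of $\varphi$, and they can be listed effectively. To decide whether $\varphi\in\mathsf{IK_t}\mathcal C$, evaluate $\varphi$ in each of them. If $\varphi$ is not valid, this also produces a finite countermodel. ∎

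## 4. Consequences of the same proof

Restricted to formulas without past modalities, the Theorem gives the finite model property of $\mathsf{IK}$ and its extensions by $\mathsf T,\mathsf B,\mathsf D$ [7, 11], since these logics are interpreted in the same models.

Lyon [9, §5] suggests that his method should extend to some multimodal logics. Our proof does so directly. Replace $\{+,-\}$ by a finite set $I$ of directions with an involution $d\mapsto -d$. A model now has a relation $R_d$ for each $d\in I$, satisfying (F) and $R_{-d}=R_d^{-1}$.

**Corollary.** *Let $\mathcal C$ be any set of conditions of the forms "$R_d$ is reflexive", "$R_d$ is serial" and "$R_c\subseteq R_d$", where $c,d\in I$. The logic of the models satisfying $\mathcal C$ has the finite model property and is decidable.*

*Proof.* Repeat Section 3 with directions ranging over $I$, and give $N$ the relations $S_d$ for $d\in I$. The proofs of Lemmas 1 and 3 are unchanged. So are the checks of (F), reflexivity and seriality in Lemma 2, now made for each direction.

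Suppose $R_c\subseteq R_d$. Then $R_{-c}\subseteq R_{-d}$, and $R_d$ is reflexive if $R_c$ is. So each clause defining $S_c$ implies the corresponding clause for $S_d$, and $S_c\subseteq S_d$.

Finally, $|\Sigma_k|\le m+|I|\,2^{|\Sigma_{k+1}|}$ for $k<n$. The number of profiles therefore has a computable bound, and decidability follows as before. ∎

The bound in the Theorem is a tower of exponentials whose height grows with the modal depth. We do not claim that it is optimal.
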